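\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Lg}{\mathbf{Lg}}
\newcommand{\LJ}{\mathbf{LJ}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\lra}{\leftrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
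\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Jacquet-Langlands correspondence]
{Translation functors and a short proof of the archimedean and global
Jacquet-Langlands correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Badulescu and Renard obtained the global Jacquet-Langlands correspondence and
the multiplicity one theorems for all inner forms of $\GL(n)$ over a number
field, by transferring unitary representations from $\GL(2n,\bbR)$ to
$\GL(n,\bbH)$. We give a simpler proof. Its main step is that certain products
of determinants in the Grothendieck ring are irreducible, which we see by
tensoring with the standard representation. We use no cohomological induction,
no Kazhdan-Lusztig theory, and neither Vogan's classification nor Baruch's
theorem. The unitary duals of the general linear groups over $\bbR$, $\bbC$
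and $\bbH$ are obtained from the same step.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The main theorem of \cite{BR} is the global Jacquet-Langlands correspondence
for an arbitrary inner form of $\GL(n)$ over a number field. Badulescu
\cite{Ba} had treated the inner forms which split at infinity. To go further
one has to transfer unitary representations at the real places, and \cite{BR}
does this with the help of several deep results on real groups. Our purpose is
to replace these by one elementary argument. Sections \ref{LC} to \ref{JLA}
are local, and Section \ref{GLO} deduces the global theorem. We begin with the
statements, which are Theorems 1.1, 1.2 and 1.4 of \cite{BR}.

\subsection{Some notation}
Let $A$ be $\bbR$, $\bbC$ or $\bbH$, and put $G_n=\GL(n,A)$. The character
$\nu$ of $G_n$ is $|\det|$, $|\det|^2$ or the reduced norm, respectively.
Normalized parabolic induction is written $\times$. We denote by $D$ the set
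of essentially square integrable irreducible representations of all the
$G_n$, $n\geq1$, and by $D^u$ the subset of unitary ones. A multiset $a$ of
elements of $D$ has a Langlands quotient $\Lg(a)$.

For $\delta\in D$, put $\nu_\delta=\nu^2$ if $A=\bbH$ and $\delta$ is a
character, and $\nu_\delta=\nu$ otherwise. With
$I_k=\{-\frac{k-1}{2},-\frac{k-3}{2},\ldots,\frac{k-1}{2}\}$, set
\begin{gather*}
u(\delta,k)=\Lg\big((\nu_\delta^{\,j}\delta)_{j\in I_k}\big),\qquad
\bar u(\delta,k)=\Lg\big((\nu^{j}\delta)_{j\in I_k}\big),\\
\pi(\delta,k;\alpha)=\nu_\delta^{\alpha}u(\delta,k)\times
\nu_\delta^{-\alpha}u(\delta,k).
\end{gather*}
If $\delta$ is a character of $A^\times$, then $u(\delta,k)$ is the
corresponding character of $G_k$. For $k=0$ all these symbols denote the
trivial representation of $G_0=\{1\}$.

\subsection{Classification of unitary representations}
Let $\caU_A$ be the set of all $u(\delta,k)$ and $\pi(\delta,k;\alpha)$ with
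$\delta\in D^u$, $k\geq1$ and $0<\alpha<\frac12$.

\begin{thm}\label{dual}
Every product of elements of $\caU_A$ is irreducible and unitary. Every
irreducible unitary representation of $G_n$ is such a product, and its factors
are unique up to order.
\end{thm}

\subsection{Jacquet-Langlands for unitary representations}
For regular semisimple elements $g$ of a general linear group and $g'$ of an
inner form, $g\lra g'$ means that their characteristic polynomials agree. The
character of a representation $\pi$ is denoted by $\Theta_\pi$.

\begin{thm}\label{local}
Let $u$ be an irreducible unitary representation of $\GL(2n,\bbR)$. If
$\Theta_u(g)\neq0$ for some $g$ corresponding to an element of $\GL(n,\bbH)$,
then there are a unique irreducible unitary representation $u'$ of
$\GL(n,\bbH)$ and a sign $\varepsilon(u)$ such that
$\Theta_u(g)=\varepsilon(u)\Theta_{u'}(g')$ whenever $g\lra g'$.
\end{thm}

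In this situation $u$ is called \emph{compatible}, and we write $u'=|\LJ|(u)$.
Explicit formulas for $u'$ are given in Section \ref{JLA}. The analogous
statement over a $p$-adic field was known before \cite{BR}, and we use the
same terms there.

\subsection{Global results}
Let $\caF$ be a number field with ad\`ele ring $\bbA$, and let $\caD$ be a
central division algebra of dimension $d^2$ over $\caF$. Let $V$ be the set of
places, finite or not, at which $\caD$ does not split. Put $G=\GL(nd)$ and
$G'=\GL(n,\caD)$, and identify $G_v$ with $G'_v$ for $v\notin V$. Let $DS$ and
$DS'$ be the sets of discrete series of $G(\bbA)$ and $G'(\bbA)$, with
arbitrary unitary central characters. An irreducible unitary representation of
$G(\bbA)$ is \emph{$\caD$-compatible} if its components at all $v\in V$ are
compatible.

\begin{thm}\label{global}
{\rm(a)} There is a unique map $\mathbf{G}:DS'\to DS$ such that, for all
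$\pi'\in DS'$, the representation $\pi=\mathbf{G}(\pi')$ is
$\caD$-compatible, $\pi_v=\pi'_v$ for $v\notin V$, and
$|\LJ_v|(\pi_v)=\pi'_v$ for $v\in V$. It is a bijection from $DS'$ onto the
set of $\caD$-compatible elements of $DS$.

{\rm(b)} Each element of $DS'$ occurs exactly once in the discrete spectrum.

{\rm(c)} Two elements of $DS'$ which agree at almost all places are equal.
\end{thm}

\subsection{The method and earlier work}
In \cite{BR} the transfer is computed by showing that it commutes with
cohomological induction. Irreducibility on the quaternionic side is extracted
from Vogan's classification \cite{Vo}, and the unitary dual of the split groups
is quoted from \cite{Vo}, or from \cite{Ta5} and Baruch \cite{Bar}. A second
proof, sketched in \cite[\S17]{BR}, uses globalization, the trace formula and
\cite{Bar}. The results of \cite{BR} and \cite{Vo} are still the ones quoted in
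recent work such as \cite{AKMS}.

Here is our argument. The representation $\bar u(\delta,k)$ should be a
$k\times k$ determinant in the Grothendieck ring. Consider a product of such
determinants. When their row and column labels are very far apart, the product
is irreducible, because it is the only alternating vector in a space spanned by
irreducible representations. We then bring the labels back by unit steps, in an
order for which every step preserves irreducibility. This is
Theorem \ref{main}. It gives the determinantal formula and the irreducibility
of products at once, for the three algebras $A$. The transfer is then computed
entry by entry.

The local proofs rely only on general facts, each stated where it is used: the
Langlands classification, translation to a wall, the usual constructions of
unitary representations, continuation of intertwining integrals, and Mackey's
imprimitivity theorem. A reader who accepts the unitary duals of
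$\GL(n,\bbR)$ and $\GL(n,\bbC)$, as \cite{BR} does, can omit Section
\ref{EXH} without affecting Theorems \ref{local} and \ref{global}. Like
\cite{Ba} and \cite{BR}, the global proof takes as given the $p$-adic theory,
the discrete spectrum of the split group, and the trace identity of Arthur and
Clozel.

Several ideas are borrowed. Translating back from large parameters, one
coordinate at a time, is familiar for derived functor modules; see Trapa
\cite{Tr} and Matumoto \cite{Mat}. Lemma \ref{step} is a weak form of
\cite[Prop.~5.20]{CR}. The determinantal formulas are derived in
\cite[\S14]{BR} from Zuckerman's formula, and their $p$-adic model is due to
Tadi\'c \cite{Ta3} (see also \cite{ChR}). The induction in Section \ref{UNI}
and the exhaustion argument in Section \ref{EXH} are Tadi\'c's
\cite{Ta1,Ta2}, and we keep his labels $U(0),\ldots,U(4)$. Proposition
\ref{square} adapts to real groups an argument of Kang, Kashiwara, Kim and Oh
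\cite{KKKO}, which Lapid and M\'inguez brought to $p$-adic groups
\cite{LM2}; the latter authors also simplified the classification of the
$p$-adic unitary dual \cite{LM1}. Section \ref{GLO} is a condensed form of the
argument of \cite{Ba}. What we contribute is the proof of Theorem \ref{main}
and the observation that the whole archimedean theory follows from it.

\section{Langlands classification}\label{LC}

Representations of $G_n$ are Harish-Chandra modules of finite length. The sum
$\caR=\caR^A$ of their Grothendieck groups over all $n\geq0$ is a commutative
ring for $\times$.

\subsection{Discrete series and supports}
The elements of $D$ are as follows.

--- $A=\bbC$: the characters $\gamma(x,y)=z^x\bar z^y$ of $\bbC^\times$, with
$x-y\in\bbZ$.

--- $A=\bbH$: the representations $\eta'(x,y)$ of $\bbH^\times$, with
$x-y\in\bbZ_{>0}$. Here $\eta'(x,y)$ has dimension $x-y$, and
$t\in\bbR_{>0}$ acts by $t^{x+y}$.

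--- $A=\bbR$: the characters $\delta(c,\epsilon)=|\cdot|^c\sgn^\epsilon$ of
$\bbR^\times$, and the representations $\eta(x,y)$ of $\GL(2,\bbR)$, with
$x-y\in\bbZ_{>0}$. The latter are invariant under twisting by $\sgn$, and
\begin{equation}\label{eta}
\delta(x,0)\times\delta(y,x-y+1)=\eta(x,y)+\Phi(x,y),
\end{equation}
where $\Phi(x,y)$ is irreducible of dimension $x-y$.

Let $\caC=\bbC$ if $A\neq\bbC$, and let $\caC$ be the disjoint union of two
copies of $\bbC$ if $A=\bbC$. An infinitesimal character is a finite multiset
$\omega$ in $\caC$, which we call the \emph{support}. We write $\omega(c)$ for
the multiplicity of $c$. The support of $\delta(c,\epsilon)$ is $(c)$. That of
$\gamma(x,y)$, $\eta(x,y)$ or $\eta'(x,y)$ is $(x,y)$; when $A=\bbC$ it is
always understood that $x$ lies in the first copy and $y$ in the second.
Supports add under $\times$, so that $\caR=\bigoplus_\omega\caR_\omega$ is a
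graded ring. An infinitesimal character is regular when $\omega$ is
multiplicity free.

\subsection{Standard representations}
For $\delta\in D$ let $\ex(\delta)$ be the real number such that
$\nu^{-\ex(\delta)}\delta$ is unitary. It equals $\re c$ or
$\frac12\re(x+y)$. For a multiset $a$ in $D$ with total support $\omega$, let
$\lambda(a)\in\caR_\omega$ be the product of its elements, and put
\begin{equation}\label{norm}
\|a\|^2=\sum_{\delta\in a}|\mathrm{support}(\delta)|\,\ex(\delta)^2
=\sum_{c\in\omega}(\re c)^2-\tfrac12\,q(a).
\end{equation}
Here $q(a)$ is the sum of $(x-y)^2$ over the elements of $a$ with a two-point
support $(x,y)$.

We use the Langlands classification in the following form
(\cite[IV.4.11, IV.4.13]{BW}, together with the irreducibility of tempered
induction for $G_n$, \cite{KZ}).

\begin{prop}\label{langlands}
The map $a\mapsto\Lg(a)$ is a bijection from multisets in $D$ onto irreducible
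representations. The difference $\lambda(a)-\Lg(a)$ is a sum of
representations $\Lg(b)$ with the same support and with $\|b\|<\|a\|$.
\end{prop}

(In \cite{BW} the dominant exponents are compared in the dominance order, and
this implies the inequality of norms.) Only finitely many $a$ have a given
support. Therefore $\caR$ is the polynomial ring $\bbZ[D]$, its monomials are
the $\lambda(a)$, and
\begin{equation}\label{leading}
\Lg(a)=\lambda(a)+\text{a combination of monomials of smaller norm}.
\end{equation}
Since $\|\cdot\|^2$ is additive, we also get
\[
U(4):\qquad \Lg(a)\times\Lg(b)\ \text{ contains }\ \Lg(a+b)\
\text{ exactly once}.
\]

\section{Translation functors}\label{TF}

\subsection{Brackets}
For $x-y\in\bbZ$ we define an element $[x,y]\in\caR$ with support $(x,y)$.

--- If $A=\bbC$, then $[x,y]=\gamma(x,y)$.

--- If $A=\bbH$, then $[x,y]=\eta'(x,y)$ for $x-y>0$, and $[x,y]+[y,x]=0$
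always.

--- If $A=\bbR$, then $[x,y]=\eta(x,y)$ for $x-y>0$, and always
\[
[x,y]+[y,x]=\delta(x,0)\times\delta(y,x-y+1)+\delta(x,1)\times\delta(y,x-y).
\]
In particular $[x,x]=\delta(x,0)\times\delta(x,1)$.

Twisting by $\nu^z$ is an automorphism of $\caR$ which sends $[x,y]$ to
$[x+z,y+z]$.

Let $\W$ be the standard representation of $G_n$, that is
$A^n\otimes_\bbR\bbC$ for $A=\bbR,\bbC$, and $\bbH^n=\bbC^{2n}$ for $A=\bbH$.
Its restriction to a maximal parabolic subgroup is an extension of the standard
representations of the two blocks. So tensoring with $\W$, or with $\W^*$, is a
derivation of $\caR$. We have
$\W\otimes\delta(c,\epsilon)=\delta(c+1,\epsilon+1)$,
$\W^*\otimes\delta(c,\epsilon)=\delta(c-1,\epsilon+1)$, and
\begin{equation}\label{CG}
\W\otimes[x,y]=[x+1,y]+[x,y+1],\qquad
\W^*\otimes[x,y]=[x-1,y]+[x,y-1].
\end{equation}
This is clear for $A=\bbC$. For $x-y>0$ it is the Clebsch-Gordan formula,
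applied to $\eta'(x,y)$ if $A=\bbH$ and to $\Phi(x,y)$ in \eqref{eta} if
$A=\bbR$. The other cases follow from the formulas for $[x,y]+[y,x]$.

\subsection{The operators $e_c$ and $f_c$}
Let $c\in\caC$, and let $M$ have generalized infinitesimal character $\omega$.
Let $E_cM$ be the summand of $\W^*\otimes M$ whose support is $\omega$ with one
$c+1$ changed to $c$. Let $F_cM$ be the summand of $\W\otimes M$ whose support
is $\omega$ with one $c$ changed to $c+1$. (These are $0$ if there is no such
entry.) The functors $E_c$ and $F_c$ are exact, and adjoint to each other on
both sides.

They induce operators $e_c$ and $f_c$ on $\caR$. These are homogeneous
components of derivations, hence derivations. By \eqref{CG}, $e_c$ sends a
product of brackets to the sum of all products obtained by changing one $c+1$
to $c$, and $f_c$ does the reverse. Moreover
\begin{equation}\label{sl2}
e_cf_c-f_ce_c=\omega(c)-\omega(c+1)\quad\text{on }\caR_\omega,
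\end{equation}
since both sides define derivations, and they agree on $D$.

\begin{defi}
An element of $\caR$ is \emph{pure} if it is an integer multiple, possibly
zero, of an irreducible representation.
\end{defi}

\begin{lemme}\label{step}
If $v$ is pure and $e_c^2v=0$, then $e_cv$ is pure. The same holds for $f_c$.
\end{lemme}

\begin{proof}
We may assume that $v$ is an irreducible representation $L$ and that
$E_cL\neq0$. Let $N\subset E_cL$ be an irreducible submodule. Then $E_cN=0$,
so by \eqref{sl2} all composition factors of $E_cF_cN$ are isomorphic to $N$.
By adjunction there is a nonzero map $F_cN\to L$, and it is surjective. Hence
$E_cL$ is a quotient of $E_cF_cN$. For $f_c$, exchange the two functors.
\end{proof}

\begin{lemme}\label{wall}
Let $\omega$ be multiplicity free and contain $c$ and $c+1$. If $e_c$ kills
$v\in\caR_\omega$, then it kills every irreducible representation occurring
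in $v$.
\end{lemme}

\begin{proof}
Here $E_c$ is the translation functor from a regular infinitesimal character
to a wall of its chamber. By the translation principle
(\cite[Ch.~VII]{KV}, \cite[\S16]{ALTV}), it sends each irreducible module to
an irreducible module or to $0$, and the nonzero images of distinct irreducible
modules are distinct. So there is no cancellation in $e_cv$.
\end{proof}

\section{Products of determinants}\label{DET}

\subsection{The main step}
For $x-y\in\bbZ$ and $k\geq1$, put
\[
\Delta(x,y;k)=\det\big([x+i,y+j]\big)_{i,j\in I_k}\in\caR .
\]

\begin{thm}\label{main}
For $1\leq l\leq p$, suppose that $|\re(x_l+y_l)|<1$, and that $x_l-y_l\geq0$
if $A\neq\bbC$. Then $\prod_{l}\Delta(x_l,y_l;k_l)$ is pure.
\end{thm}

\begin{proof}
A determinant $\det([a,b])_{a\in X,b\in Y}$ has two \emph{label sets}, the set
$X$ of rows and the set $Y$ of columns. Apply $e_c$ to a product of such
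determinants. By multilinearity we get one term for each label set containing
$c+1$ but not $c$, namely the product in which this label is changed to $c$.
The rule for $f_c$ is symmetric. Call a set $\{c_0,c_0+1,\ldots,c_0+k-1\}$ a
\emph{segment}. Then:
\begin{itemize}
\item[$(*)$] a segment contributes to $e_c$ only if it begins at $c+1$, and to
$f_c$ only if it ends at $c$.
\end{itemize}

Put $s_l=\frac12(x_l+y_l)$ and $t_l=\frac12(x_l-y_l-k_l+1)$. The rows of the
$l$-th determinant begin at $s_l+t_l$, and its columns end at $s_l-t_l$. We
have $|\re(s_i-s_l)|<1$ for all $i,l$. Number the factors so that
$t_1\geq\cdots\geq t_p$, and set
\[
P(m_1,\ldots,m_p)=\prod_l\Delta(x_l+m_l,\,y_l-m_l;\,k_l).
\]
We have to show that $P(0,\ldots,0)$ is pure. Let $T$ be a large integer and
$T_l=(p+1-l)T$.

\smallskip
\emph{First step: $P=P(T_1,\ldots,T_p)$ is pure.}
The labels of the $l$-th factor are $T_l+O(1)$ for the rows and $-T_l+O(1)$ for
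the columns. So the support $\omega$ of $P$ is multiplicity free and all the
entries lie in $D$. The monomials of $P$ are obtained by pairing, for each $l$,
the rows of the $l$-th factor with its columns. Let $M$ be their span, and let
$C$ be the largest of their norms, which does not depend on $T$.

Any other monomial with support $\omega$ has a factor $\delta$ with
$|\ex(\delta)|\geq T/2-O(1)$, so its norm exceeds $C$. Thus $M$ is spanned by
all monomials with support $\omega$ and norm at most $C$. By Proposition
\ref{langlands}, $M$ is spanned by irreducible representations.

Let $L\in M$ be an irreducible representation occurring in $P$, and let
$c,c+1$ be two rows of the same factor. Then $e_cP=0$ by $(*)$, so $e_cL=0$ by
Lemma \ref{wall}. On $M$, the operator $f_ce_c-1$ is the exchange of the labels
$c$ and $c+1$. Hence $L$ is alternating under the group
$\prod_l\mathfrak{S}_{k_l}$ of row permutations. This group permutes the
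monomials of $M$ simply transitively. So $L$ is proportional to $P$.

\smallskip
\emph{Second step.} We decrease $m_p$ to $0$, then $m_{p-1}$, and so on. It is
enough to show that purity passes from
\[
P(T_1,\ldots,T_{l-1},m+1,0,\ldots,0)\quad\text{to}\quad
P(T_1,\ldots,T_{l-1},m,0,\ldots,0),
\]
for $0\leq m<T_l$. Put $k=k_l$, $a=s_l+t_l+m$ and $b=s_l-t_l-m$. We must move
the rows of the $l$-th factor from $\{a+1,\ldots,a+k\}$ down by one, and its
columns from $\{b-k,\ldots,b-1\}$ up by one. The labels of the factors $i<l$
are at distance at least $T-O(1)$ from these, and play no role.

Apply $e_a,e_{a+1},\ldots,e_{a+k-1}$, in this order. No other label set begins
at one of $a+1,\ldots,a+k$. Indeed, for $i>l$ the rows begin at $s_i+t_i$, and
\[
\re(s_i+t_i)<\re(s_l+t_l)+1\leq\re a+1 .
\]
For $i\geq l$ the columns begin no later than $s_i+t_i$, or else $A=\bbC$ and
they lie in the other copy of $\bbC$. By $(*)$, each $e_c$ in turn just changes
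the row $c+1$ of the $l$-th factor to $c$, and a second application of it gives
$0$. By Lemma \ref{step}, purity is preserved.

Now apply $f_{b-1},f_{b-2},\ldots,f_{b-k}$. For $i>l$ the columns end at
$s_i-t_i$, and $\re(s_i-t_i)>\re b-1$. For $i\geq l$ the rows end no earlier
than $s_i-t_i$, or else lie in the other copy. So no other label set ends at
one of $b-k,\ldots,b-1$. As before, each $f_c$ moves one column and preserves
purity.
\end{proof}

\subsection{Identification of the determinants}
We need a classical remark (see \cite{St}).

\begin{lemme}\label{stein}
If $\chi$ and $\chi'$ are unitary characters of $G_k$, then $\chi\times\chi'$
is irreducible.
\end{lemme}

\begin{proof}
Realize it on $L^2$ of the open cell $M_k(A)$. An operator commuting with the
translations is a Fourier multiplier. If it also commutes with
$G_k\times G_k$, the multiplier is constant almost everywhere, because this
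group has an orbit of full measure in the dual of $M_k(A)$.
\end{proof}

\begin{prop}\label{ident}
{\rm(a)} Let $\delta=[x,y]$, with $x-y>0$ if $A\neq\bbC$. Then
$\Delta(x,y;k)=\bar u(\delta,k)$.

{\rm(b)} If $A=\bbR$, then
$\Delta(s,s;k)=u(\delta(s,0),k)\times u(\delta(s,1),k)$.

{\rm(c)} If $A=\bbH$ and $\chi$ is the character $\nu^s$ of $G_k$, then
\[
\Delta(s,s;2k)=\chi\times\chi,\qquad
\Delta(s+\tfrac12,s-\tfrac12;2k)=\nu^{1/2}\chi\times\nu^{-1/2}\chi .
\]
\end{prop}

\begin{proof}
After a twist we may assume $x+y=0$ and $s=0$. Each determinant is then pure,
by Theorem \ref{main}. If it has a unique monomial $\lambda(a)$ with $q(a)$
minimal, and the coefficient of this monomial is $1$, then it equals $\Lg(a)$,
by \eqref{norm} and \eqref{leading}. The \emph{difference} of an entry $[a,b]$
will mean $a-b$.

(a) Put $r=x-y$. The differences $d_1,\ldots,d_k$ in a term of the determinant
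have sum $kr$. If $A\neq\bbR$, the term is zero or has $q=\sum d_j^2$. If
$A=\bbR$, each of its monomials has $q\geq\sum\max(d_j,0)^2$, and $r>0$. In
both cases convexity gives $q>kr^2$, unless all the $d_j$ equal $r$. The
exception is the diagonal term $\prod_{j\in I_k}\nu^j\delta$, for which
$q=kr^2$.

(b) The diagonal term $\prod_j\delta(j,0)\times\delta(j,1)$ has $q=0$. Every
other term has an entry of positive difference, so its monomials have $q>0$.
Conclude by $U(4)$ and Lemma \ref{stein}.

(c) The matrix of $\Delta(0,0;2k)$ is skew-symmetric. So $q$ is minimal for
the one term in which all differences are $\pm1$. This term is
$\prod_{j\in I_k}[2j+\frac12,2j-\frac12]^2$, and the first formula follows as
in (b). Next, the skew-symmetric matrix $([i,j])_{i,j\in I_{2k+1}}$ has odd
size. So its adjugate is symmetric and has rank at most one. The four corners
of the adjugate give
\[
\Delta(\tfrac12,-\tfrac12;2k)^2
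=\Delta(\tfrac12,\tfrac12;2k)\times\Delta(-\tfrac12,-\tfrac12;2k)
=(\nu^{1/2}\chi\times\nu^{-1/2}\chi)^2 .
\]
The ring $\caR$ is a domain, and the sign is determined by (a).
\end{proof}

\begin{cor}\label{irred}
Every product of representations $\nu_\delta^\alpha u(\delta,k)$, with
$\delta\in D^u$ and $-\frac12<\alpha<\frac12$, is irreducible.
\end{cor}

\begin{proof}
By Proposition \ref{ident}, each factor is a determinant allowed in Theorem
\ref{main}, or one of two irreducible representations whose product is such a
determinant. For a character $\nu^z$ of $\GL(k,\bbH)$, where $|\re z|<1$, use
the first formula of (c) if $\re z=0$, and otherwise the second with
$s=z\pm\frac12$ chosen so that $|\re s|<\frac12$. Thus, after multiplication by
some more irreducible representations, the product becomes pure. By $U(4)$ it
is then irreducible. So the original product was irreducible too.
\end{proof}

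\section{$U(1)$ and $U(2)$}\label{UNI}

We recall three standard facts; see \cite{Ta2}. Below, $\sigma$ and $\tau$ are
irreducible.

(i) $\Lg(a)$ is hermitian if and only if $a$ is stable under
$\nu^\beta\delta\mapsto\nu^{-\beta}\delta$, where $\delta\in D^u$ and
$\beta\in\bbR$.

(ii) Suppose $\sigma$ is unitary and $\nu^\alpha\sigma\times\nu^{-\alpha}\sigma$
is irreducible for $0\leq\alpha<\alpha_0$. Then these representations are
unitary, and so is every irreducible subquotient at $\alpha=\alpha_0$.

(iii) If $\sigma$ and $\tau$ are hermitian, and $\sigma\times\tau$ is
irreducible and unitary, then $\sigma$ and $\tau$ are unitary.

\begin{prop}\label{unitary}
Every product of elements of $\caU_A$ is irreducible and unitary.
\end{prop}

\begin{proof}
By Corollary \ref{irred} and (ii), we need only show that $u_k=u(\delta,k)$ is
unitary for $\delta\in D^u$. This is clear for $k=1$. Assume it for $k$. The
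product $u_{k+1}\times u_{k-1}$ is irreducible by Corollary \ref{irred}. Since
\[
I_{k+1}+I_{k-1}=(\tfrac12+I_k)+(-\tfrac12+I_k)
\]
as a sum of multisets, $U(4)$ shows that it is a subquotient of
$\pi(\delta,k;\frac12)$. So it is unitary by (ii), and $u_{k+1}$ is unitary by
(i) and (iii).
\end{proof}

\section{$U(0)$, $U(3)$ and the unitary dual}\label{EXH}

\subsection{A case of $U(0)$}

\begin{prop}\label{square}
Let $\pi$ and $\sigma$ be irreducible unitary representations of $G_a$ and
$G_b$. If $\pi\times\pi$ is irreducible, then so is $\pi\times\sigma$.
\end{prop}

\begin{proof}
We work with smooth vectors, and write $P_{(i,j)}$ for the block upper
triangular subgroup of type $(i,j)$. For $\tau$ unitary of finite length, let
\[
M_\tau(z):\nu^z\pi\times\tau\longrightarrow\tau\times\nu^z\pi
\]
be the standard intertwining integral. It converges for $\re z$ large, is
nonzero, is functorial in $\tau$, and has a meromorphic continuation \cite{VW}.
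Let $R_\tau$ be its leading Laurent coefficient at $z=0$. By hypothesis $R_\pi$
is a nonzero scalar. Since
$M_{\pi\times\sigma}(z)=(1\times M_\sigma(z))\circ(M_\pi(z)\times1)$, the
operator $R_{\pi\times\sigma}$ is a nonzero multiple of $1\times R_\sigma$.

The representation $\pi\times\sigma$ is unitary. Choose an irreducible summand
$N$ of it with $R_\sigma(N)\neq0$. By functoriality,
\[
Y:=(1\times R_\sigma)(\pi\times N)\ \subset\ N\times\pi\ \subset\
\pi\times\sigma\times\pi .
\]
The space $Y$ is nonzero and stable under $G_{2a+b}$. It is also stable under
multiplication by smooth functions on $P_{(a,b+a)}\backslash G_{2a+b}$, because
$1\times R_\sigma$ is a map of bundles over this manifold.

View the elements of $Y$ as functions on $G_{2a+b}$ with values in
$\pi\otimes\sigma\otimes\pi$. Restrict them to the upper left block $G_{a+b}$,
remove the modulus character, and apply continuous linear forms to the last
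tensor factor. The resulting functions span a nonzero $G_{a+b}$-stable subspace
$Y'$ of $\pi\times\sigma$. We have $Y'\subset N$, since $Y\subset N\times\pi$.

Now $P_{(a,b)}\backslash G_{a+b}$ is a closed submanifold of
$P_{(a,b+a)}\backslash G_{2a+b}$, so its smooth functions extend. Hence $Y'$ is
stable under multiplication by them. By Mackey's imprimitivity theorem
\cite{Mac}, a closed subspace of a unitarily induced representation which is
stable under the group and under these multiplications is induced from a
subrepresentation. As $\pi\otimes\sigma$ is irreducible, $Y'$ is dense. So
$N=\pi\times\sigma$.
\end{proof}

\subsection{$U(3)$}

\begin{prop}\label{prime}
For $\delta\in D$ and $k\geq1$, the element $u=u(\delta,k)$ is prime in the
factorial ring $\caR=\bbZ[D]$.
\end{prop}

\begin{proof}
Suppose $u=P\times Q$, with neither factor a unit. Since $u$ has a coefficient
equal to $1$, the factors are not constant. They are homogeneous, with nonempty
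supports.

Assume first that $A\neq\bbC$ and that $\delta$ is a character. The support of
$u$ is a segment. So, up to exchanging $P$ and $Q$, there is a $c$ such that
$c+1$ lies only in the support of $P$, and $c$ only in that of $Q$. Then
$e_cQ=0$ and $f_cP=0$. By \eqref{sl2}, $f_ce_cP=P$, and therefore
$e_cu=(e_cP)\times Q\neq0$. But $e_cu$ has singular support, whereas
$\W^*\otimes u$ is finite dimensional. This is a contradiction.

In the other cases $u=\Delta(x,y;k)$, where $r=x-y$ is at least $1$ if
$A=\bbR$, and at least $2$ if $A=\bbH$. If $A\neq\bbC$, we first simplify the
matrix. Give each variable $\eta(a,b)$ or $\eta'(a,b)$ the weight $a-b$, and
each $\delta(c,\epsilon)$ the weight $0$. A term with no negative difference
has weight $kr$, and all other terms have only monomials of larger weight. So
the component of $u$ of lowest weight is the determinant in which the entries
of negative difference are replaced by $0$. It is the product of the lowest
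components of $P$ and $Q$. If $A=\bbR$, we also put $\delta(c,1)=1$ for all
$c$. This makes neither factor constant, since each of them contains a
nonconstant divisor of the diagonal monomial.

In every case we now have a nontrivial factorization of a determinant whose
nonzero entries are independent variables, and whose three central diagonals
contain no zero. This determinant is homogeneous of degree one in the variables
of each row, and in those of each column. So each row and each column belongs
to exactly one of the two factors. If an entry occurs in the determinant, its
row and its column belong to the same factor. All the entries $(i,i)$ and
$(i,i+1)$ occur. Hence one of the factors is constant, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{dual}}
Let $\pi=\Lg(a)$ be unitary. By (i) of Section \ref{UNI}, $a$ is made of
elements of $D^u$ and of pairs
$(\nu_\delta^{\beta}\delta,\nu_\delta^{-\beta}\delta)$ with $\delta\in D^u$ and
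$\beta>0$. Write $\beta=\frac k2+\alpha$, with $k\in\bbN$ and
$0\leq\alpha<\frac12$. If $\alpha=0$, adding this pair to the Langlands data of
$u(\delta,k-1)$ gives the data of $u(\delta,k+1)$. If $\alpha>0$, adding it to
the data of $\pi(\delta,k;\frac12-\alpha)$ gives the data of
$\pi(\delta,k+1;\alpha)$. So there are products $U_1=\Lg(b)$ and $U_2$ of
elements of $\caU_A$ such that $U_2=\Lg(a+b)$.

By Proposition \ref{unitary}, $U_1$ is unitary and $U_1\times U_1$ is
irreducible. Proposition \ref{square} and $U(4)$ give $U_1\times\pi=U_2$. By
Proposition \ref{prime}, $U_1$ and $U_2$ are products of primes
$\nu_\delta^\alpha u(\delta,k)$ with $|\alpha|<\frac12$. In each of them the
multiset of prime factors is symmetric under $\alpha\mapsto-\alpha$. The same
then holds for $\pi$, so $\pi$ is a product of elements of $\caU_A$. Uniqueness
follows from unique factorization in $\caR$, and the first assertion of the
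theorem is Proposition \ref{unitary}.\qed

\medskip
In particular $U(0)$ holds in general: a product of irreducible unitary
representations is irreducible.

\section{Jacquet-Langlands correspondence in the archimedean case}\label{JLA}

Define a ring morphism $\LJ:\caR^\bbR\to\caR^\bbH$ by
\[
\LJ(\eta(x,y))=-\eta'(x,y),\qquad \LJ(\delta(c,\epsilon))=0 .
\]
It commutes with twisting by powers of $\nu$. The character relation for
$\GL(2,\bbR)$ \cite{JL} and the formula for induced characters give, as in
\cite{DKV},
\begin{equation}\label{char}
\Theta_v(g)=\Theta_{\LJ(v)}(g')\qquad(v\in\caR^\bbR,\ g\lra g').
\end{equation}
Every regular semisimple $g'$ corresponds to some $g$. By linear independence
of characters, \eqref{char} therefore determines $\LJ(v)$. For a character
$\chi$ of $\bbR^\times$, let $\chi_k$ and $\chi'_k$ be its compositions with
the determinant of $\GL(k,\bbR)$ and the reduced norm of $\GL(k,\bbH)$.

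\begin{prop}\label{formulas}
We have $\LJ(\chi_{2k})=\chi'_k$, $\LJ(\chi_{2k+1})=0$, and
\[
\LJ\big(u(\eta(x,y),k)\big)=(-1)^k\,\bar u(\eta'(x,y),k).
\]
If $x-y>1$, then $\bar u(\eta'(x,y),k)=u(\eta'(x,y),k)$. If $x-y=1$, then
$\eta'(x,y)$ is a character $\chi'_1$, and
\[
\bar u(\chi'_1,2k)=\nu^{1/2}\chi'_k\times\nu^{-1/2}\chi'_k,\qquad
\bar u(\chi'_1,2k+1)=\chi'_{k+1}\times\chi'_k .
\]
\end{prop}

\begin{proof}
The first formula follows from \eqref{char}. The second holds because every
monomial of odd degree has a factor $\delta(c,\epsilon)$. By the definition of
the brackets, $\LJ([a,b])=-[a,b]$ for all $a,b$. So $\LJ$ sends
$\Delta(x,y;k)$ to $(-1)^k\Delta(x,y;k)$, and Proposition \ref{ident}(a) gives
the third formula. The formula for $\bar u(\chi'_1,2k)$ is Proposition
\ref{ident}(a) and (c). Finally, $\chi'_{k+1}\times\chi'_k$ is irreducible by
Corollary \ref{irred} and a twist, and it has the Langlands data of
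$\bar u(\chi'_1,2k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Theorem \ref{dual}, $u$ is a product of elements of $\caU_\bbR$. By
Proposition \ref{formulas}, $\LJ$ sends each of them to $0$ or, up to sign, to
a product of elements of $\caU_\bbH$. Indeed, the characters which appear are
twists of unitary ones by $\nu^{\pm\beta}$, with $\beta$ equal to $0$,
$\frac12$, $\alpha$ or $\frac12\pm\alpha$. In each case $0\leq\beta<1$, which
is the range allowed by $\nu_\delta=\nu^2$. By Proposition \ref{unitary},
$\LJ(u)$ is $0$ or, up to sign, irreducible and unitary. Now apply
\eqref{char}.
\end{proof}

\section{Global results}\label{GLO}

\subsection{The results we quote}
The following statements are independent of \cite{BR}.

\smallskip
(G1) \emph{Finite places.} For finite $v\in V$ there is a morphism $\LJ_v$ of
Grothendieck rings satisfying \eqref{char}. It sends an irreducible unitary
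representation to $0$ or, up to sign, to an irreducible unitary representation
(\cite{Ba}, or \cite{Ta4} with \cite{Se}). At any finite place, a product of
irreducible unitary representations of split general linear groups is
irreducible \cite{Be}.

\smallskip
By Theorems \ref{dual} and \ref{local}, (G1) now holds at the infinite places
as well.

\smallskip
(G2) \emph{The split group} (\cite{Sha}, \cite{JS}, \cite{MW}). The discrete
series of $\GL(m,\bbA)$ have multiplicity one. If two products
$\sigma_1\times\cdots\times\sigma_l$ and $\tau_1\times\cdots\times\tau_{l'}$ of
discrete series agree at almost all places, then $l=l'$ and the factors agree
up to order.

\smallskip
(G3) \emph{The trace identity.} Consider only representations which are trivial
on $\bbR_{>0}$, embedded diagonally in the archimedean center. For $t\geq0$ and
$f$ in the Hecke algebra of $G(\bbA)$, the discrete part of the trace formula
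is
\[
I_t(f)=\sum_L\frac1{|W(L)|}\sum_{w\in W(L)_{\mathrm{reg}}}
\frac{\tr\big(M(w)\rho_{L,t}(f)\big)}{|\det(w-1)_{\mathfrak{a}_L^G}|}.
\]
Here $L$ runs over the conjugacy classes of Levi subgroups, and
$W(L)_{\mathrm{reg}}$ is the set of elements of the Weyl group $W(L)$ with no
nonzero fixed vector in $\mathfrak{a}_L^G$. The representation $\rho_{L,t}$ is
induced from the part of the discrete spectrum of $L$ whose infinitesimal
characters have imaginary part of norm $t$, and the intertwining operators
$M(w)$ are unitary. For given $t$ and $f$, only finitely many irreducible
representations contribute \cite[\S4]{Ar1}. Define $I'_t$ for $G'$ in the same
way.

Each $f'=\bigotimes f'_v$ in the Hecke algebra of $G'(\bbA)$ has a transfer $f$
in that of $G(\bbA)$. It satisfies
\[
\tr\pi(f)=\prod_{v\in V}\tr\LJ_v(\pi_v)(f'_v)\prod_{v\notin V}\tr\pi_v(f'_v)
\]
for all irreducible $\pi$, and $I_t(f)=I'_t(f')$
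(\cite[Ch.~2, Theorem B and (17.8)]{AC}; see also \cite[\S25]{Ar2}).

\subsection{Proof of Theorem \ref{global}}
Twisting by an imaginary power of the absolute value of the reduced norm, we
may restrict ourselves to representations trivial on $\bbR_{>0}$. We argue by
induction on $n$.

\smallskip
\emph{The terms for $G$.} If $W(L)$ has a regular element $w$, then $L$ has $l$
blocks of equal size, and $w$ permutes them cyclically. There are $(l-1)!$ such
elements, $|W(L)|=l!$, and $|\det(w-1)|=l$. The operator $M(w)$ permutes the
summands $\sigma_1\times\cdots\times\sigma_l$ of $\rho_{L,t}$. So only the
summands $\sigma^{\times l}=\sigma\times\cdots\times\sigma$ contribute to the
trace. Each of them occurs once by (G2) and is irreducible by (G1). Hence
$M(w)$ acts on it by a scalar of modulus one.

Let $\caE$ be the set of these representations $\sigma^{\times l}$ of
$G(\bbA)$, with $l\geq1$. By (G2), no two of them agree at almost all places.
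We have shown that $I_t$ is a sum of terms $a(\pi)\tr\pi$ with $\pi\in\caE$,
where
\[
a(\pi)=1\ \text{ if }l=1,\qquad
|a(\pi)|\leq l^{-2}\leq\tfrac14\ \text{ if }l\geq2 .
\]
If $\pi\in\caE$ is $\caD$-compatible, let $\pi^\flat$ be the irreducible
unitary representation of $G'(\bbA)$ with components $|\LJ_v|(\pi_v)$ for
$v\in V$ and $\pi_v$ for $v\notin V$. Then
$\tr\pi(f)=\varepsilon(\pi)\tr\pi^\flat(f')$ for some sign $\varepsilon(\pi)$,
and $\pi^\flat$ determines $\pi$. If $\pi$ is not $\caD$-compatible, then
$\tr\pi(f)=0$.

\smallskip
\emph{The terms for $G'$.} Let $l\geq2$. By induction, a discrete series
$\sigma'$ of $\GL(n/l,\caD)$ has multiplicity one, and it is the transfer of
$\sigma=\mathbf{G}(\sigma')$. As the $\LJ_v$ are ring morphisms,
$\sigma'^{\times l}=(\sigma^{\times l})^\flat$. So $\sigma'^{\times l}$ is
irreducible and determines $(\sigma',l)$, and the computation above applies.
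Thus the coefficient of $\tr\pi'$ in $I'_t$ is $m(\pi')+b(\pi')$, where
$m(\pi')\in\bbN$ is the multiplicity of $\pi'$ in the discrete spectrum, and
$|b(\pi')|\leq\frac14$. Moreover $b(\pi')=0$ unless
$\pi'=(\sigma^{\times l})^\flat$ with $l\geq2$. (Each representation belongs to
a single value of $t$, which we leave out of the notation.)

\smallskip
\emph{Comparison.} The identity $I_t(f)=I'_t(f')$ now takes the form
$\sum c(\pi')\tr\pi'(f')=0$. The sum is over inequivalent irreducible unitary
representations, and for each $f'$ it has finitely many nonzero terms. We claim
that all the $c(\pi')$ vanish. Given $\pi'_0$, choose $h$ with
$\pi'_0(h)\neq0$. Since $\tr\pi'(h^**h)>0$ whenever $\pi'(h)\neq0$, only
finitely many $\pi'$ have $c(\pi')\pi'(h)\neq0$. By the density theorem, some
$g$ in the Hecke algebra satisfies $\pi'_0(g)=\pi'_0(h)^*$ and acts as $0$ on
all the others. Taking $f'=g*h$ gives $c(\pi'_0)=0$.

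Letting $t$ vary, we obtain, for every $\pi'$,
\begin{equation}\label{final}
m(\pi')+b(\pi')=
\begin{cases}
\varepsilon(\pi)a(\pi)&\text{if $\pi'=\pi^\flat$ with $\pi\in\caE$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Suppose $\pi'\in DS'$. The left side of \eqref{final} has modulus at least
$\frac34$. So $\pi'=\pi^\flat$ for some $\pi\in\caE$ with
$|a(\pi)|\geq\frac34$, which forces $\pi\in DS$. Conversely, let $\pi\in DS$ be
$\caD$-compatible. Then $b(\pi^\flat)=0$, and \eqref{final} reads
$m(\pi^\flat)=\varepsilon(\pi)=\pm1$. Hence $m(\pi^\flat)=1$.

Thus $\pi\mapsto\pi^\flat$ is a bijection from the $\caD$-compatible elements
of $DS$ onto $DS'$, and (b) holds. Its inverse is the map $\mathbf{G}$ of (a).
The uniqueness of $\mathbf{G}$ and assertion (c) follow from (G2).\qed

\end{document}
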